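# Perfect set properties at the bounding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medini proved that the perfect set property for closed sets implies the perfect set property for analytic sets, in all separable metrizable spaces, if and only if $\mathfrak b>\omega_1$. He asked whether the version of this implication for sets of size at least $\kappa$ fails whenever $\mathfrak b=\kappa$. We answer this for every regular $\kappa$. The answer is yes if $\kappa$ is the successor of a cardinal of countable cofinality, and consistently no otherwise. We also show in ZFC that the implication fails at $\mathfrak d$. The same method shows that Sierpiński's statement $C_9$ does not imply his statement $C_8$.

## 1. Introduction

All spaces are separable and metrizable, and $\kappa,\lambda$ are uncountable cardinals. Following [Me], a space $X$ has the *$\kappa$-PSP($\Gamma$)* if every $\Gamma$ subset of $X$ of size at least $\kappa$ contains a copy of $2^\omega$. The analytic subsets of $X$ are the traces of the analytic subsets of a Polish space containing $X$. Let $T=[0,1]^\omega$, and consider the following statements.

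- $\mathsf I(\kappa)$: every space with the $\kappa$-PSP(closed) has the $\kappa$-PSP(analytic).
- $\mathsf K(\kappa)$: every subset of $\omega^\omega$ of size $\kappa$ has a subset of size $\kappa$ with compact closure.
- $\mathsf U(\lambda,\kappa)$: every function from a subset of $T$ of size $\lambda$ into $T$ is uniformly continuous on a set of size $\kappa$.

For regular $\kappa\le\mathfrak b$, the statement $\mathsf K(\kappa)$ is equivalent to $\kappa<\mathfrak b$. Indeed, a set of size less than $\mathfrak b$ is covered by countably many compact sets, while an unbounded $<^*$-increasing sequence of length $\mathfrak b$ refutes $\mathsf K(\mathfrak b)$.

### Previous results

The main theorem of Medini [Me] says that $\mathsf I(\omega_1)$ is equivalent to $\mathfrak b>\omega_1$. He also proved $\mathsf I(\kappa)$ for all $\kappa<\mathfrak b$, and asked whether $\mathsf I(\mathfrak b)$ always fails [Me, Question 3]. I know of no later progress on this question.

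Pol and Zakrzewski [PZ1, PZ2] studied a related problem about two consequences of CH due to Sierpiński.

- $C_8$: some continuous $f:E\to\mathbb R$, with $E\subseteq\mathbb R$ of size $\mathfrak c$, is not uniformly continuous on any uncountable set.
- $C_9$: some sequence of real functions on a set of size $\mathfrak c$ converges pointwise, but not uniformly on any uncountable set.

Sierpiński showed that $C_8$ implies $C_9$. Pol and Zakrzewski proved the converse for certain cardinal variants of these statements, and left the converse itself open. The statement $C_9$ follows from the existence of a *$K$-Lusin set* of size $\mathfrak c$, meaning a subset of $\omega^\omega$ that meets every compact set in a countable set [PZ1, Theorem 2.3].

### New results

**Theorem A.** Suppose that $\operatorname{cf}\kappa=\mu^+$, where $\operatorname{cf}\mu=\omega$. Then $\mathsf I(\kappa)$ is equivalent to $\mathsf K(\kappa)$. In particular, if $\mathfrak b\ge\mu^+$, then $\mathsf I(\mu^+)$ holds if and only if $\mathfrak b>\mu^+$.

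Medini's theorem is the case $\kappa=\omega_1$. The next theorem shows that the equivalence extends to no other regular cardinal.

**Theorem B.** Assume GCH. Let $\kappa$ be regular and not the successor of a cardinal of countable cofinality. There is a cofinality-preserving forcing extension in which $\mathfrak b=\kappa$, $\mathfrak c=\kappa^+$, and both $\mathsf U(\kappa,\kappa)$ and $\mathsf I(\kappa)$ hold.

Nevertheless, the implication always fails at some cardinal.

**Theorem C.** If $\kappa\le\mathfrak c$ and $\operatorname{cf}\kappa=\operatorname{cf}\mathfrak d$, then $\mathsf I(\kappa)$ fails. In particular, ZFC refutes $\mathsf I(\mathfrak d)$.

Thus $\mathfrak b=\aleph_{\omega+1}$ refutes $\mathsf I(\mathfrak b)$, whereas $\mathsf I(\mathfrak b)$ is independent of ZFC $+\ \mathfrak b=\aleph_2$. The counterexamples in Theorems A and C are zero-dimensional and fail even the $\kappa$-PSP($G_\delta$).

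**Theorem D.** It is consistent with ZFC that $\mathfrak c=\omega_2$, there is a $K$-Lusin set of size $\mathfrak c$, and $\mathsf U(\omega_2,\omega_1)$ holds. In this model every space with the $\omega_1$-PSP(closed) has the $\omega_2$-PSP(analytic). Moreover, $C_9$ holds and $C_8$ fails.

**Sources of ideas.** Lemmas 2(a) and 3 are Medini's arguments, the latter building on a suggestion of Kunen. The link between uniform continuity and countable remainders in Lemma 1 appears in [PZ2]. Forcing continuous restrictions goes back to Abraham, Rubin and Shelah [ARS], and forcing an iteration by small approximations is a technique of Shelah. Lemma 7 extends the known fact that a name for a real in a $\sigma$-centered forcing has a limit point along each centered piece; compare [Mi].

## 2. Reductions

Let $C=2^\omega$, let $\mathrm{Fin}\subseteq C$ be the set of eventually zero sequences, and let $\mathcal N=C\setminus\mathrm{Fin}$. We identify $\mathcal N$ with $\omega^\omega$ by the usual homeomorphism. Uniform continuity on subsets of $\mathcal N$ always refers to the metric of $C$. Since every compact metric space embeds in $T$, the statement $\mathsf U(\lambda,\kappa)$ applies to partial functions between any compact metric spaces.

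**Lemma 1.** Let $Y$ be compact metric. Suppose $\psi:\mathcal N\to Y$ is continuous, and is uniformly continuous on $E$. Then there is a compact $F\supseteq\psi[E]$ such that $F\setminus\psi[\mathcal N]$ is countable.

*Proof.* Extend $\psi\restriction E$ to a continuous map $\varphi$ on the closure $\overline E$ in $C$. Then $\varphi=\psi$ on $\overline E\setminus\mathrm{Fin}$. Take $F=\varphi[\overline E]$. ∎

**Lemma 2.**

(a) $\mathsf K(\kappa)$ implies $\mathsf I(\kappa)$.

(b) If $\mathsf U(\lambda,\kappa)$ holds, every space with the $\kappa$-PSP(closed) has the $\lambda$-PSP(analytic).

(c) Let $\kappa>\omega_1$. Suppose every partial function from $T$ to $T$ of size less than $\kappa$ is a countable union of uniformly continuous functions. Then $\mathfrak b\ge\kappa$.

*Proof.* Let $X\subseteq T$ have the $\kappa$-PSP(closed), and let $A=\psi[\mathcal N]$ with $\psi:\mathcal N\to T$ continuous. Suppose $|A\cap X|\ge\lambda$. Choose $E\subseteq\mathcal N$ of size $\lambda$ that $\psi$ maps injectively into $X$.

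For (a), take $\lambda=\kappa$. Some compact $L\subseteq\mathcal N$ contains $\kappa$ points of $E$. So the closed subset $\psi[L]\cap X$ of $X$ contains a Cantor set, and this lies in $A$.

For (b), Lemma 1 gives a compact $F$ with $|F\cap X|\ge\kappa$ and $F\setminus A$ countable. Then $F\cap X$ contains a Cantor set, and a smaller Cantor set avoids $F\setminus A$.

For (c), let $B\subseteq\mathcal N$ have size less than $\kappa$, and let $R\subseteq C$ have size $\omega_1$. Take a continuous surjection $\psi:\mathcal N\to\mathcal N\times C$ and a set of size less than $\kappa$ that it maps onto $B\times R$. By the hypothesis and Lemma 1, $B\times R$ is covered by compact sets $F_n\subseteq C\times C$, $n<\omega$, each meeting $\mathrm{Fin}\times C$ in a countable set. Choose $r\in R$ such that $\mathrm{Fin}\times\{r\}$ misses every $F_n$. The sections $\{x:(x,r)\in F_n\}$ are compact subsets of $\mathcal N$ covering $B$. Hence $B$ is $\le^*$-bounded. ∎

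Call a compact $F\subseteq C\times C$ *thin* if $F\cap(\mathrm{Fin}\times C)$ is countable.

**Lemma 3.** Suppose $Z\subseteq\mathcal N\times C$ has size $\kappa$ and meets every thin set in fewer than $\kappa$ points. Then $X=Z\cup(\mathrm{Fin}\times C)$ has the $\kappa$-PSP(closed) but not the $\kappa$-PSP($G_\delta$).

*Proof.* The set $Z$ is $G_\delta$ in $X$. It contains no Cantor set, since such a set would be thin and of size $\mathfrak c\ge\kappa$. If $F\subseteq C\times C$ is closed and $|F\cap X|\ge\kappa$, then $F$ is not thin. So $F\cap(\mathrm{Fin}\times C)$ is uncountable and $\sigma$-compact, and it contains a Cantor set. ∎

## 3. Proofs of Theorems A and C

**Lemma 4.** Let $\mu\le\mathfrak c$ have cofinality $\omega$. There is a sequence $\langle r_\alpha:\alpha<\mu^+\rangle$ in $C$ with the following property. For every countable $D\subseteq C$, there are at most $\mu$ compact sets, each disjoint from $D$, whose union contains $r_\alpha$ for all sufficiently large $\alpha$.

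*Proof.* For $\mu=\omega$ we use Todorčević's Aronszajn tree of perfect sets [Me, Section 2]. This is a family of nonempty perfect sets $K_s\subseteq C$, indexed by a tree of height $\omega_1$ with countable levels. It decreases strictly along branches, and incomparable nodes have disjoint sets. Choose $r_\alpha\in K_s$ for some $s$ of height $\alpha$.

There is no strictly decreasing $\omega_1$-sequence of closed subsets of $C$, so each point belongs to only countably many $K_s$. Hence there is a level $\beta$ all of whose sets miss $D$. These sets cover $\{r_\alpha:\alpha\ge\beta\}$.

Now let $\mu>\omega$. By Shelah's scale theorem [Sh, Chapter II, Theorem 1.5], there are uncountable regular cardinals $\mu_n$ increasing to $\mu$ and a sequence $\langle g_\alpha:\alpha<\mu^+\rangle$ that is increasing and cofinal in $(\prod_n\mu_n,<^*)$. Fix an injection $e:\mu\to C$. We work in $C^\omega$, which is homeomorphic to $C$, and put
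$$r_\alpha=\langle e(g_\alpha(n)):n<\omega\rangle .$$

Given a countable $D\subseteq C^\omega$, let $J$ be the countable set of $\zeta<\mu$ such that $e(\zeta)$ is a coordinate of a point of $D$. For all sufficiently large $\alpha$, the function $g_\alpha$ eventually dominates $n\mapsto\sup(J\cap\mu_n)$, so $g_\alpha(n)\notin J$ for some $n$. The compact sets $\{r:r(n)=e(\zeta)\}$, for $n<\omega$ and $\zeta\in\mu\setminus J$, are therefore as required. ∎

**Proof of Theorem A.** One direction is Lemma 2(a). Suppose $\mathsf K(\kappa)$ fails, as witnessed by distinct points $x_\xi\in\mathcal N$, $\xi<\kappa$. Then $\mu\le\mathfrak c$, so Lemma 4 applies. Fix a nondecreasing cofinal map $h:\kappa\to\mu^+$, and put
$$Z=\{(x_\xi,r_{h(\xi)}):\xi<\kappa\}.$$

Let $F$ be thin, and let $D$ be the projection of $F\cap(\mathrm{Fin}\times C)$ to the second coordinate. Let $L_j$, $j<\mu$, be the compact sets given by Lemma 4. Fewer than $\kappa$ points of $Z$ lie outside $\bigcup_j(C\times L_j)$.

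The first projection of $F\cap(C\times L_j)$ is a compact subset of $\mathcal N$. So $F\cap(C\times L_j)$ contains fewer than $\kappa$ points of $Z$. Since $\mu<\operatorname{cf}\kappa$, we get $|F\cap Z|<\kappa$. Apply Lemma 3. ∎

**Proof of Theorem C.** We use a fact due to van Engelen [vE]: the compact subsets of a Borel set $Y\subseteq C\times C$ have a cofinal family of size at most $\mathfrak d$. To see this, note that they form a coanalytic subset of the hyperspace. This set is a union of $\aleph_1$ Borel sets, hence of $\mathfrak d$ compact sets, and the union of a compact family of compact sets is compact.

Fix a dominating family $\{f_i:i<\mathfrak d\}$, and put
$$E_i=\mathrm{Fin}\cup\{x\in\mathcal N:x\le^*f_i\},\qquad Y_i=(\mathcal N\times C)\cup(C\times E_i).$$
Every countable subset of $C$ lies in some $E_i$, so every thin set lies in some $Y_i$. Let $\{F_{ij}:j<\mathfrak d\}$ be cofinal among the compact subsets of $Y_i$, and put $S_\alpha=\bigcup_{i,j\le\alpha}F_{ij}$ for $\alpha<\mathfrak d$. These sets increase with $\alpha$, and every thin set lies in one of them.

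For each $\alpha<\mathfrak d$ there is $r\in C\setminus\bigcup_{i\le\alpha}E_i$. The section $\{x:(x,r)\in S_\alpha\}$ is a union of fewer than $\mathfrak d$ compact subsets of $\mathcal N$. Choose a pointwise bound for each of these, and then an $x$ lying pointwise below none of the bounds. Every $x'\ge x$ is outside the section. Hence $(\mathcal N\times C)\setminus S_\alpha$ has size $\mathfrak c$.

Fix a nondecreasing cofinal map $h:\kappa\to\mathfrak d$. Recursively choose distinct points $z_\xi\in(\mathcal N\times C)\setminus S_{h(\xi)}$ for $\xi<\kappa$. Each $S_\alpha$ contains fewer than $\kappa$ of them, so Lemma 3 applies. ∎

## 4. Tame extensions and guides

Smaller forcing conditions are stronger. Write $P\subseteq_{ic}P'$ if $P$ is a suborder of $P'$ and incompatible elements of $P$ remain incompatible in $P'$. A *reduction* of $p\in P'$ is a $q\in P$ all of whose extensions in $P$ are compatible with $p$. Write $P\lessdot P'$ if $P\subseteq_{ic}P'$ and every $p\in P'$ has a reduction.

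We often use the following consequence of absoluteness. If $P\lessdot P'$ and $p$ forces a Borel statement about $P$-names for reals, then every reduction of $p$ forces that statement in $P$. Names for reals are always nice names. In a ccc poset each such name involves only countably many conditions.

Let $\operatorname{Fn}(I,\omega)$ be the set of finite partial functions from $I$ to $\omega$.

**Definition.** An extension $P\subseteq_{ic}P'$ is *tame*, written $P\trianglelefteq P'$, if there are a set $I$ and maps $\pi:P'\to P$ and $\ell:P'\to\operatorname{Fn}(I,\omega)$ satisfying the following condition.

> **(T)** If $F\subseteq P'$ is finite and nonempty, $\bigcup_{p\in F}\ell(p)$ is a function, and $q\in P$ extends $\pi(p)$ for every $p\in F$, then $F\cup\{q\}$ has a lower bound in $P'$.

We call $\ell(p)$ the *label* of $p$. By (T), $\pi(p)$ is a reduction of $p$, so $P\lessdot P'$. It suffices to define $\pi$ and $\ell$ on a dense subset of $P'$, since any other condition can be given the values of one of its extensions.

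**Lemma 5.** Suppose $P_i\trianglelefteq P_{i+1}$ for $i<\delta$, and $P_j=\bigcup_{i<j}P_i$ for limit $j\le\delta$. Then $P_0\trianglelefteq P_\delta$. In particular, $\trianglelefteq$ is transitive.

*Proof.* By induction, $P_0\subseteq_{ic}P_\delta$. Take witnesses $\pi_i,\ell_i$ for the successive steps, with disjoint index sets. For $p\in P_0$ put $\pi(p)=p$ and $\ell(p)=\emptyset$. For $p\in P_{i+1}\setminus P_i$ put
$$\pi(p)=\pi(\pi_i(p)),\qquad \ell(p)=\ell(\pi_i(p))\cup\ell_i(p).$$

We show by induction on $i$ that (T) holds for $F\subseteq P_i$, with a lower bound in $P_i$. The zero and limit cases are immediate. If $F\subseteq P_{i+1}$, the induction hypothesis gives $q'\in P_i$ below $q$ and below every member of $(F\cap P_i)\cup\pi_i[F\setminus P_i]$. Now apply (T) for $\pi_i,\ell_i$ to $F\setminus P_i$ and $q'$. ∎

**Lemma 6.** Let $L_t\subseteq C$, for $t\in\operatorname{Fn}(I,\omega)$, be nonempty closed sets such that $L_{t'}\subseteq L_t$ whenever $t'\supseteq t$. There are points $d_n\in C$ and sets $J_n$ covering $\operatorname{Fn}(I,\omega)$, for $n<\omega$, such that each $J_n$ is closed under unions of compatible pairs, and $d_n\in L_t$ for all $t\in J_n$.

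*Proof.* For each clopen $U\subseteq C$, choose a maximal antichain $E_U$ inside the dense set
$$\{t: L_t\cap U=\emptyset\}\ \cup\ \{t: L_{t'}\cap U\ne\emptyset\text{ for all }t'\supseteq t\}.$$
These antichains are countable, so they all lie in $\operatorname{Fn}(I_0,\omega)$ for some countable $I_0\subseteq I$.

Extend each member of $\operatorname{Fn}(I_0,\omega)$ to a partial function on $I_0$ that contains a member of every $E_U$. Enumerate the resulting functions as $g_n$, $n<\omega$. Let $J_n$ consist of all $t$ compatible with $g_n$. These sets cover $\operatorname{Fn}(I,\omega)$ and are closed under compatible unions. By compactness, choose
$$d_n\in\bigcap\{L_e:e\subseteq g_n\text{ finite}\}.$$

Let $t\in J_n$, and let $U$ be a clopen neighbourhood of $d_n$. Take $e\in E_U$ with $e\subseteq g_n$. Since $d_n\in L_e\cap U$, the condition $e$ belongs to the second part of the dense set above. Thus $L_{t\cup e}$ meets $U$, and so does $L_t$. As $L_t$ is closed, $d_n\in L_t$. ∎

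**Definition.** Let $P\trianglelefteq P'$, and let $\dot z$ be a $P'$-name for a point of $C$. A sequence $\vec d=\langle\dot d_n:n<\omega\rangle$ of $P$-names for points of $C$ *guides $\dot z$ over $(P,P')$* if there are witnesses $\pi,\ell$ to tameness and a map $\nu:P'\to\omega$ satisfying the following condition.

> **(G)** If $F$ and $q$ are as in (T), $\nu$ has constant value $n$ on $F$, and $m<\omega$, then some lower bound of $F\cup\{q\}$ forces $\dot z\restriction m=\dot d_n\restriction m$.

**Lemma 7.** Let $\pi,\ell$ witness $P\trianglelefteq P'$. Every $P'$-name $\dot z$ for a point of $C$ is guided by some $\vec d$. The witnesses can be taken to be $\pi',\ell,\nu$, where $\pi'(p)$ and $\nu(p)$ depend only on the pair $(\pi(p),\ell(p))$.

*Proof.* Let $G$ be $P$-generic, and work in $V[G]$. For $t\in\operatorname{Fn}(I,\omega)$ put
$$R_t=G\cup\{p\in P':\pi(p)\in G\text{ and }\ell(p)\subseteq t\}.$$
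By (T), every finite $F\subseteq R_t$ has a lower bound in $P'$. Consider the tree of those $\sigma\in2^{<\omega}$ for which, in $V$, some lower bound of $F$ forces $\sigma\subseteq\dot z$. Its set of branches $L(F)$ is nonempty and closed, and decreases as $F$ grows. Hence
$$L_t=\bigcap\{L(F):F\subseteq R_t\text{ finite}\}$$
is nonempty, and Lemma 6 applies to these sets.

Back in $V$, let $\dot d_n$ and $\dot J_n$ name the objects given by Lemma 6. Depending only on $(\pi(p),\ell(p))$, choose $\pi'(p)\le\pi(p)$ and $\nu(p)$ such that $\pi'(p)\Vdash\ell(p)\in\dot J_{\nu(p)}$. Then $\pi',\ell$ still satisfy (T).

Let $F,q,n,m$ be as in (G), and put $t=\bigcup_{p\in F}\ell(p)$. Strengthen $q$ so that it decides $\dot d_n\restriction m$, say as $\sigma$. For generic $G\ni q$ we have $t\in J_n$ and $F\cup\{q\}\subseteq R_t$. Therefore $d_n\in L(F\cup\{q\})$. So some lower bound of $F\cup\{q\}$ forces $\sigma\subseteq\dot z$, as required. ∎

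## 5. Iterations adding uniformly continuous restrictions

Fix a continuous surjection $(\theta,\theta'):C\to T\times T$. Call $Z\subseteq C$ *functional* if $\theta$ is one-to-one on $Z$. The graph of any partial function $f$ from $T$ to $T$ is the bijective image of a functional set $Z$. If $\Phi$ is compact and functional, then $f$ is uniformly continuous on $\theta[Z\cap\Phi]$, because there it agrees with $\theta'\circ(\theta\restriction\Phi)^{-1}$. So, to prove $\mathsf U(\lambda,\kappa)$, it suffices to show:

> Every functional set of size $\lambda$ has at least $\kappa$ points in some compact functional set.

A *list* is a sequence $\vec z=\langle z_i:i<\gamma\rangle$ in $C$, of any ordinal length, such that
$$\theta(z_i)\ne\theta(z_j)\quad\text{whenever }j<i\text{ and }i\ge\omega .$$
The first $\omega$ entries are unrestricted among themselves, so that they can hold a guide.

Let $\mathbb Q(\vec z)$ consist of the pairs $(U,a)$ such that:

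- $U\subseteq C$ is nonempty and clopen, and $a\subseteq\gamma$ is finite;
- $z_i\in U$ for every $i\in a$;
- the points $\theta(z_i)$, $i\in a$, are pairwise distinct.

Put $(U',a')\le(U,a)$ if $U'\subseteq U$ and $a'\supseteq a$.

Let $\Phi$ be the intersection of the sets $U$ occurring in a generic filter. A condition $(U,a)$ forces $z_i\in\Phi$ for $i\in a$. The compact set $\Phi$ is functional. Indeed, one can always shrink $U$ to a union of arbitrarily small clopen sets with disjoint $\theta$-images, one around each $z_i$ with $i\in a$, or to a single small set if $a=\emptyset$. For the empty list, $\mathbb Q(\vec z)$ is Cohen forcing and $\Phi$ consists of the Cohen real.

A *plan* $A$ specifies a finite support iteration of these posets. It consists of a set of ordinals $w^A$ and, for each $\xi\in w^A$, a sequence $\vec z^{\,A}_\xi$ of $P^A_\xi$-names that is forced to be a list. The poset $P^A_\xi$ is defined recursively. Its elements are the finite functions $p$ with $\operatorname{dom}p\subseteq w^A\cap\xi$ such that, for each $\zeta\in\operatorname{dom}p$, the value $p(\zeta)$ is an actual pair $(U,a)$ and
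$$p\restriction\zeta\in P^A_\zeta,\qquad p\restriction\zeta\Vdash (U,a)\in\mathbb Q(\vec z^{\,A}_\zeta).$$
A stronger condition has a larger domain and is stronger at each coordinate. This is the usual dense part of the finite support iteration, and its order relation does not depend on $A$.

Write $P^A$ for the whole iteration and $A\restriction\xi$ for the part of the plan below $\xi$.

**Lemma 8.** If $\xi\le\eta$, then $P^A_\xi\trianglelefteq P^A_\eta$. Moreover, $P^A$ is ccc.

*Proof.* Put $\pi(p)=p\restriction\xi$. For $\zeta\in\operatorname{dom}p\setminus\xi$ with $p(\zeta)=(U,a)$, let $\ell(p)(\zeta)$ be an integer coding $(U,a\cap\omega)$.

By the definition of a list, finitely many conditions $(U,a_j)$ with the same $U$ and the same $a_j\cap\omega$ have the lower bound $(U,\bigcup_ja_j)$. To verify (T), use $q$ below $\xi$ and these lower bounds from $\xi$ on. The case $\xi=0$, together with the ccc of $\operatorname{Fn}(I,\omega)$, shows that $P^A$ is ccc. ∎

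## 6. Proof of Theorem B

The hypotheses of Theorem B give
$$\kappa>\omega_1,\qquad \kappa^{<\kappa}=\kappa,\qquad \mu^{\aleph_0}<\kappa\ \text{ for all }\mu<\kappa .$$
We first force a plan, and then force with its iteration.

### 6.1. The preparatory forcing

Let $\mathbb S$ be the set of plans $A$ with $w^A\in[\kappa^+]^{<\kappa}$ and all lists of length less than $\kappa$. Put $B\le A$ if:

1. $w^A\subseteq w^B$, and each list of $A$ is an initial segment of the corresponding list of $B$;
2. $P^A_\xi\trianglelefteq P^B_\xi$ for every $\xi\le\kappa^+$.

This relation is transitive by Lemma 5. Let $\mathbb S_\xi=\{A\in\mathbb S:w^A\subseteq\xi\}$. Lemma 8 gives $A\le A\restriction\xi$.

If clause 1 holds, then
$$P^A_\zeta\lessdot P^B_\zeta\quad\text{implies}\quad P^A_{\zeta+1}\subseteq_{ic}P^B_{\zeta+1}.\tag{1}$$
Inclusion follows from absoluteness. Suppose $r\in P^B_{\zeta+1}$ extends $p,q\in P^A_{\zeta+1}$. Take a reduction $r'\in P^A_\zeta$ of $r\restriction\zeta$, and strengthen it to lie below $p\restriction\zeta$ and $q\restriction\zeta$. If $\zeta\notin\operatorname{dom}p\cup\operatorname{dom}q$, then $r'$ extends $p$ and $q$. Otherwise let $r(\zeta)=(U,a)$, and let $\gamma$ be the length of the list of $A$ at $\zeta$. Appending $(U,a\cap\gamma)$ to $r'$ gives a common extension in $P^A_{\zeta+1}$. This proves (1).

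**Lemma 9.**

(a) Let $A\in\mathbb S$ and $N\in\mathbb S_\xi$, with $N\le A\restriction\xi$. Using $N$ below $\xi$ and $A$ from $\xi$ on gives a plan $N\oplus_\xi A\in\mathbb S$ that extends both $N$ and $A$.

(b) The coordinatewise union $B$ of a directed family $\mathcal D\subseteq\mathbb S$ is a plan. For every $\xi$ we have $P^B_\xi=\bigcup_{A\in\mathcal D}P^A_\xi$, and $P^A_\xi\lessdot P^B_\xi$ for $A\in\mathcal D$.

(c) If a decreasing sequence in $\mathbb S$ of length less than $\kappa$ is *continuous*, meaning that unions are taken at limits, then its union is a lower bound in $\mathbb S$.

*Proof.* (a) Put $B=N\oplus_\xi A$, and let $\pi,\ell$ witness $P^A_\xi\trianglelefteq P^N$. We prove by induction on $\eta\ge\xi$ that $B\restriction\eta$ is a plan and that
$$\pi^*(p)=\pi(p\restriction\xi)\cup p\restriction[\xi,\eta),\qquad \ell^*(p)=\ell(p\restriction\xi)$$
witness $P^A_\eta\trianglelefteq P^B_\eta$.

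The earlier stages of the induction show that the lists of $A$ below $\eta$ are still forced to be lists. Together with (1), they also give $P^A_\eta\subseteq_{ic}P^B_\eta$. For $\zeta\in\operatorname{dom}p\setminus\xi$, the condition $\pi^*(p\restriction\zeta)$ is a reduction of $p\restriction\zeta$, so it forces $p(\zeta)\in\mathbb Q(\vec z^{\,A}_\zeta)$. Hence $\pi^*(p)\in P^A_\eta$.

Given $F,q$ as in (T), choose $r\in P^N$ below $q\restriction\xi$ and below every $p\restriction\xi$ with $p\in F$. Then $r\cup q\restriction[\xi,\eta)$ is the required lower bound. Thus $B\le A$. Also $B\le B\restriction\xi=N$.

(b) Use induction on $\xi$. The equality at $\xi$ gives $P^A_\xi\lessdot P^B_\xi$, since incompatibility and maximality of antichains pass to directed unions. The union of the lists at $\xi$ is therefore forced to be a list. Given $p\in P^B_{\xi+1}$, choose $A\in\mathcal D$ such that $p\restriction\xi\in P^A_\xi$ and $A$ has the coordinate and list entries used by $p$ at $\xi$. Absoluteness gives $p\in P^A_{\xi+1}$, and it also gives the reverse inclusion. Limit stages follow from finite support.

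(c) This follows from (b) and Lemma 5. ∎

By (c), we can meet fewer than $\kappa$ dense open sets by building a continuous decreasing sequence. So $\mathbb S$ and each $\mathbb S_\xi$ add no sequences of ground model elements of length less than $\kappa$. By (a), $\mathbb S_\xi\lessdot\mathbb S$.

The forcing $\mathbb S$ is also $\kappa^+$-cc. Suppose we are given $A_\xi\in\mathbb S$ for each $\xi<\kappa^+$ of cofinality $\kappa$. We have $|\mathbb S_\zeta|\le\kappa$ for $\zeta<\kappa^+$. By Fodor's lemma, $A_\xi\restriction\xi$ is constant on a stationary set. Choose $\xi<\eta$ in that set with $A_\xi\in\mathbb S_\eta$. Then $A_\xi\le A_\xi\restriction\xi=A_\eta\restriction\eta$, so $A_\xi$ and $A_\eta$ are compatible by (a).

The next lemma shows that a guided name can be appended to a list without losing tameness.

**Lemma 10.** Let $A\in\mathbb S$, and suppose its list $\langle\dot z_i:i<\gamma\rangle$ at $\xi$ begins with $\vec d$. Let $N\le A\restriction\xi$ in $\mathbb S_\xi$. Suppose $\vec d$ guides $\dot z$ over $(P^A_\xi,P^N)$, and $P^N$ forces $\theta(\dot z)\ne\theta(\dot z_i)$ for all $i<\gamma$. Then there is $B\le A$ with $B\restriction\xi=N$ whose list at $\xi$ contains $\dot z$.

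*Proof.* Let $N'\in\mathbb S_{\xi+1}$ agree with $N$ below $\xi$, and have at $\xi$ the given list followed by $\dot z_\gamma=\dot z$. It suffices to show $P^A_{\xi+1}\trianglelefteq P^{N'}$, for then $B=N'\oplus_{\xi+1}A$ works. Incompatibility is preserved by (1).

Let $\pi,\ell,\nu$ witness the guiding. Write a condition of $P^{N'}$ with $\xi$ in its domain as $p=(r,U,a)$, where $r\in P^N$. We work on the dense set of such conditions for which either $\gamma\notin a$, or there is a clopen $W\subseteq U$ with
$$r\Vdash \dot z\in W\ \text{ and }\ \theta(\dot z_i)\notin\theta[W]\text{ for all }i\in a\setminus\{\gamma\}.$$

Let $*$ be a new label coordinate. If $\gamma\notin a$, put
$$\pi^*(p)=(\pi(r),U,a),\qquad \ell^*(p)=\ell(r)\cup\{(*,0)\}.$$
If $\gamma\in a$ and $n=\nu(r)$, put
$$\pi^*(p)=\bigl(\pi(r),U,(a\setminus\{\gamma\})\cup\{n\}\bigr),\qquad \ell^*(p)=\ell(r)\cup\{(*,n+1)\}.$$

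In both cases $\pi^*(p)\in P^A_{\xi+1}$. The requirements on the old entries pass from $r$ to its reduction $\pi(r)$. In the second case we also have $\pi(r)\Vdash\dot d_n\in W$. Otherwise some $q\le\pi(r)$ would force $\dot d_n\notin W$, contradicting (G) for $\{r\}$, $q$ and a large $m$.

To verify (T), let finitely many $p_j=(r_j,U_j,a_j)$ have compatible labels, and let $(q,U,a)\in P^A_{\xi+1}$ extend every $\pi^*(p_j)$.

If the common label at $*$ is $0$, use (T) to find $r\in P^N$ below $q$ and all $r_j$. Then $(r,U,a)$ is the required lower bound.

If the common label is $n+1$, then $n\in a$, so $q\Vdash\dot d_n\in U$. By (G), some $r$ below $q$ and all $r_j$ forces $\dot z\in U$. Since $\theta(\dot z)$ is forced to differ from every old value, $(r,U,a\cup\{\gamma\})$ is a condition. It is the required lower bound. ∎

### 6.2. One guide for many names

Let $H$ be $\mathbb S$-generic. Put $H_\xi=H\cap\mathbb S_\xi$ and
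$$\mathbb P=\bigcup_{A\in H}P^A,\qquad \mathbb P_\xi=\bigcup_{A\in H_\xi}P^A .$$
Since no short sequences are added, the posets $P^A$, their forcing relations, tameness and guiding are the same in $V$ and $V[H]$. Also, any fewer than $\kappa$ members of $H_\xi$ have a lower bound in $H_\xi$, and likewise for $H$.

By Lemma 9(b), $\mathbb P$ is the iteration of a plan in $V[H]$, so it is ccc. We record two consequences.

- Any fewer than $\kappa$ many $\mathbb P_\xi$-names for reals are $P^A$-names in $V$ for a single $A\in H_\xi$. The same holds for $\mathbb P$ and $H$.
- Any $\kappa$-sequence in $V[H]$ of $\mathbb P$-names for reals lies in $V[H_\xi]$, and consists of $\mathbb P_\xi$-names, for all sufficiently large $\xi<\kappa^+$. This follows from the $\kappa^+$-cc, which also lets us choose $\xi$ in $V$ from an $\mathbb S$-name for the sequence.

**Lemma 11.** In $V[H_\xi]$, let $\langle\dot z_\alpha:\alpha<\kappa\rangle$ be a sequence of $\mathbb P_\xi$-names for points of $C$. There is an $\omega$-sequence $\vec d$ of such names with the following property. For all $B\in H_\xi$ and $\beta<\kappa$, there are $\alpha>\beta$ and $N\le M\le B$ in $H_\xi$ such that $\vec d$ guides $\dot z_\alpha$ over $(P^M,P^N)$.

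*Proof.* Suppose $A_0\in\mathbb S_\xi$ forces that there is no such $\vec d$. In $V$, build a continuous decreasing sequence $\langle A_i:i\le\omega_1\rangle$ in $\mathbb S_\xi$ as follows.

By the cardinal arithmetic, there are fewer than $\kappa$ many $\omega$-sequences $\vec d$ of $P^{A_i}$-names for points of $C$. Choose $A_{i+1}\le A_i$ so that, for each of them, $A_{i+1}$ forces a specific pair $(B,\beta)$ to be a counterexample for $\vec d$, and $A_{i+1}\le B$.

Put $M=A_{\omega_1}$, and choose $\alpha<\kappa$ above all the ordinals $\beta$ used. Take $N\le M$ that decides $\dot z_\alpha$ to be a particular $P^N$-name. By Lemma 7, some $\vec d$ guides this name over $(P^M,P^N)$.

Only countably many conditions occur in $\vec d$, so it consists of $P^{A_i}$-names for some $i<\omega_1$. Now $N$ forces that $\alpha,M,N$ refute the counterexample chosen for $\vec d$ at stage $i$. This is a contradiction. ∎

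### 6.3. The final model

Let $G$ be $\mathbb P$-generic over $V[H]$. Both forcing steps preserve cofinalities. By density, $\mathbb P$ has $\kappa^+$ coordinates. Every iterand has incompatible conditions, so Cohen reals are added cofinally often. Since $|\mathbb P|=\kappa^+$, counting names gives $\mathfrak c=\kappa^+$ in $V[H][G]$.

In particular, by mixing names, any functional set of size at most $\kappa$ can be enumerated by names whose $\theta$-values are forced by the trivial condition to be pairwise distinct.

**Step 1: $\mathsf U(\kappa,\kappa)$ holds.** Let $A_0\in\mathbb S$ force that $\langle\dot z_\alpha:\alpha<\kappa\rangle$ is such a sequence of $\mathbb P$-names, and let $p\in P^{A_0}$. Choose $\xi<\kappa^+$ so that $A_0\in\mathbb S_\xi$, and the sequence has an $\mathbb S_\xi$-name and consists of $\mathbb P_\xi$-names.

Extend $A_0$ to $A_1\in\mathbb S_\xi$ forcing that a particular sequence $\vec d$ of $P^{A_1}$-names satisfies Lemma 11. Let $A_2\le A_1$ be obtained by adding the coordinate $\xi$ with the list $\vec d$.

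We claim that $A_2$ forces unboundedly many $\dot z_\alpha$ to occur in the generic list at $\xi$. Let $A\le A_2$ and $\beta<\kappa$, and take a generic $H_\xi\ni A\restriction\xi$. The list of $A$ at $\xi$ has fewer than $\kappa$ entries. By the ccc of $\mathbb P_\xi$, we can increase $\beta$ so that, for all $\alpha>\beta$, the value $\theta(\dot z_\alpha)$ is forced to differ from the $\theta$-values of all these entries.

Lemma 11 gives $\alpha>\beta$ and $N\le M\le A\restriction\xi$. Take $N'\le N$ in $H_\xi$ deciding which ground model name $\dot z_\alpha$ is. All these objects lie in $V$. Apply Lemma 10 to $M\oplus_\xi A$, $N$ and this name, obtaining $B$. Then $N'\oplus_\xi B$ extends $A$ and forces $\dot z_\alpha$ to occur in the list. This proves the claim.

Suppose now that $A_2\in H$. Consider the $\kappa$ conditions
$$p\cup\{(\xi,(C,\{i\}))\},$$
where $i$ ranges over the positions of the names $\dot z_\alpha$ in the list at $\xi$. Since $\mathbb P$ is ccc and $\kappa$ is regular, some extension of $p$ forces that $\kappa$ of these conditions belong to $G$. It therefore forces that the compact functional set added at $\xi$ contains $\kappa$ of the points $z_\alpha$. As $(A_0,p)$ was arbitrary, $\mathsf U(\kappa,\kappa)$ holds. Lemma 2(b) gives $\mathsf I(\kappa)$.

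**Step 2: $\mathfrak b\ge\kappa$.** A functional set of size less than $\kappa$ is enumerated by a list of $P^A$-names for some $A\in H$. Any extension of $A$ can be extended by placing this list at infinitely many new coordinates above its domain. So infinitely many generic lists begin with it.

By finite support and genericity of $G$, each point of the set belongs to the compact functional set added at one of countably many such coordinates. Thus the hypothesis of Lemma 2(c) holds, and $\mathfrak b\ge\kappa$.

**Step 3: $\mathfrak b\le\kappa$.** Work in $V[H]$, and suppose $p\Vdash\mathfrak b>\kappa$. Fix names $\dot z_\alpha$, $\alpha<\kappa$, for distinct points of $C$.

For each $\omega$-sequence $\vec d$ of names for points of $C$, choose names $\dot h_k$, $k<\omega$, for elements of $\omega^\omega$ such that $p$ forces, for every $\alpha$,
$$z_\alpha\notin\{d_n:n<\omega\}\ \Longrightarrow\ \exists k\ \forall n\ \ z_\alpha\restriction h_k(n)\ne d_n\restriction h_k(n).\tag{2}$$
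To obtain them, bound the at most $\kappa$ functions $n\mapsto\min\{m:z_\alpha\restriction m\ne d_n\restriction m\}$, and enumerate the finite modifications of the bound.

For each $\xi<\kappa^+$ there are at most $\kappa$ sequences $\vec d$ of $\mathbb P_\xi$-names. So we can choose $\xi<\kappa^+$ of uncountable cofinality such that:

- $p\in\mathbb P_\xi$;
- $\langle\dot z_\alpha:\alpha<\kappa\rangle$ lies in $V[H_\xi]$ and consists of $\mathbb P_\xi$-names;
- whenever $\vec d$ consists of $\mathbb P_\xi$-names, the associated $\dot h_k$ are $\mathbb P_\xi$-names.

Take $\vec d$ from Lemma 11. Choose $B\in H_\xi$ such that $p\in P^B$ and the associated $\dot h_k$ are $P^B$-names. By the ccc, choose $\beta<\kappa$ such that $z_\alpha\notin\{d_n:n<\omega\}$ is forced for all $\alpha>\beta$. Let $\alpha,M,N$ be given by Lemma 11, with guiding witnesses $\pi,\ell,\nu$.

By (2) and absoluteness, there are $r\le p$ in $P^N$ and $k<\omega$ such that
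$$r\Vdash\forall n\ \ \dot z_\alpha\restriction\dot h_k(n)\ne\dot d_n\restriction\dot h_k(n).$$
Put $n=\nu(r)$. Choose $q\le\pi(r)$ in $P^M$ deciding $\dot h_k(n)=m$. By (G), a common extension of $q$ and $r$ forces $\dot z_\alpha\restriction m=\dot d_n\restriction m$. This contradiction completes the proof of Theorem B. ∎

## 7. Proof of Theorem D

Assume $V=L$, and let $S=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$. By $\diamondsuit(S)$, fix $\langle\sigma_\delta:\delta\in S\rangle$ such that every $\sigma:\omega_2\to H(\omega_2)$ satisfies $\sigma\restriction\delta=\sigma_\delta$ for stationarily many $\delta\in S$.

We define a plan with domain $\omega_2$, and write $P_\xi$ and $G_\xi$ for its initial iterations and their generic filters. The list is empty at every coordinate outside $S$. For successor $\xi$, let $c_\xi\in\mathcal N$ be the Cohen real added at $\xi$.

For $\gamma<\delta\le\omega_2$ with $\delta$ a limit, a point $z\in C$, and a countable $D\subseteq C$ in $V[G_\gamma]$, consider the following statement in $V[G_\delta]$.

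> $(\dagger)_{\gamma,\delta}(z,D)$: For every successor $\xi\in[\gamma,\delta)$ and every closed $F\subseteq C^2$ coded in $V[G_\gamma]$, if $(z,c_\xi)\in F$, then $F$ meets $D\times\mathrm{Fin}$.

It implies in particular that every closed subset of $C$ that is coded in $V[G_\gamma]$ and contains $z$ meets $D$.

For $\delta\in S$, call a list of $P_\delta$-names $\langle\dot z_i:i<\omega_1\rangle$ *suitable* if there is an increasing sequence $\langle\gamma_i:\omega\le i<\omega_1\rangle$, cofinal in $\delta$, such that:

- $\dot z_n$ is a $P_{\gamma_\omega}$-name for $n<\omega$;
- $\dot z_i$ is a $P_{\gamma_{i+1}}$-name for $i\ge\omega$;
- $P_\delta$ forces $(\dagger)_{\gamma_i,\delta}(z_i,D)$ for every $i\ge\omega$, where $D=\{z_n:n<\omega\}$.

At $\delta\in S$, use a suitable list whose entries of infinite index all occur in $\sigma_\delta$, if there is one. Otherwise use the empty list. Put $P=P_{\omega_2}$. This poset is ccc and forces $\mathfrak c=\omega_2$.

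**Step 1: for every $\gamma<\omega_2$ and every $P$-name $\dot z$ for a point of $C$, there is a sequence $\vec d$ of $P_\gamma$-names such that $P$ forces $(\dagger)_{\gamma,\omega_2}(z,\{d_n:n<\omega\})$.**

Fix an enumeration of $\mathrm{Fin}$. Use the witnesses to $P_\gamma\trianglelefteq P$ from Lemma 8, with one change. At a successor coordinate, label $(U,\emptyset)$ by the index of the first point of $\mathrm{Fin}$ in $U$. Condition (T) still holds, since finitely many clopen sets with the same label have nonempty intersection. Let $\vec d,\pi',\nu$ be given by Lemma 7.

Suppose $p$ forces that $\xi$ and the $P_\gamma$-name $\dot F$ are a counterexample to $(\dagger)$. We may assume $\xi\in\operatorname{dom}p$. Let $p(\xi)=(U,\emptyset)$, let $e$ be the first point of $\mathrm{Fin}$ in $U$, and let $n=\nu(p)$. The reduction $\pi'(p)$ forces $(\dot d_n,e)\notin\dot F$. So there are $q\le\pi'(p)$ and $m<\omega$ with
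$$q\Vdash([\dot d_n\restriction m]\times[e\restriction m])\cap\dot F=\emptyset .$$

Obtain $p'\le p$ by replacing $U$ with $U\cap[e\restriction m]$. This changes neither $\pi$ nor $\ell$, and hence neither $\pi'$ nor $\nu$. By (G), some common extension of $p'$ and $q$ forces $\dot z\restriction m=\dot d_n\restriction m$. It therefore forces $(\dot z,\dot c_\xi)\notin\dot F$, a contradiction.

**Step 2: $P$ forces $\mathsf U(\omega_2,\omega_1)$.**

Let $p\in P$, and let $\langle\dot u_\gamma:\gamma<\omega_2\rangle$ be names for points of $C$ whose $\theta$-values are forced to be distinct. For each $\gamma\in S$, apply Step 1 to $\gamma$ and $\dot u_\gamma$, obtaining $\vec d_\gamma$.

Each $\vec d_\gamma$ consists of $P_\beta$-names for some $\beta<\gamma$. By Fodor's lemma and CH, $\vec d_\gamma$ has a constant value $\vec d$ on a stationary set $S'\subseteq S$. By the ccc, after removing countably many points from $S'$, the value $\theta(\dot u_\gamma)$ is forced to differ from every $\theta(\dot d_n)$ whenever $\gamma\in S'$.

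Choose $\delta\in S$ such that $p\in P_\delta$, the set $S'\cap\delta$ is cofinal in $\delta$, every $\dot u_\gamma$ with $\gamma<\delta$ is a $P_\beta$-name for some $\beta<\delta$, and $\sigma_\delta=\langle\dot u_\gamma:\gamma<\delta\rangle$. Choose an increasing cofinal sequence of ordinals $\gamma_i\in S'\cap\delta$, for $\omega\le i<\omega_1$, such that $\dot u_{\gamma_i}$ is a $P_{\gamma_{i+1}}$-name. By absoluteness, $\vec d$ followed by the names $\dot u_{\gamma_i}$ is a suitable list.

Consequently the list actually used at $\delta$ contains uncountably many of the names $\dot u_\gamma$. As in Step 1 of Section 6.3, some extension of $p$ forces uncountably many of them into the compact functional set added at $\delta$.

**Step 3: the reals $c_\xi$ form a $K$-Lusin set.**

We show by induction on $\eta\le\omega_2$ that, in $V[G_\eta]$, every compact subset of $\mathcal N$ contains only countably many $c_\xi$ with $\xi<\eta$.

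If $\eta$ has uncountable cofinality, each compact set is coded at an earlier stage. It is nowhere dense, so it contains none of the later Cohen reals, and the induction hypothesis applies to the earlier ones.

Suppose $\eta$ has cofinality $\omega$, or $\eta=\zeta+1$ and the list at $\zeta$ is empty. Then every uncountable set of ordinals in $V[G_\eta]$ has an uncountable subset in an earlier model. This follows from the pigeonhole principle, applied to conditions in $G_\eta$ that force membership in the set. Pointwise boundedness in $\omega^\omega$ is absolute, so the induction hypothesis again suffices.

It remains to treat $\eta=\delta+1$ when a suitable list $\vec z$ is used at $\delta$. Work in $V[G_\delta]$. If the assertion fails, there are a $\mathbb Q(\vec z)$-name $\dot L$ for a compact subset of $\mathcal N$, distinct successor ordinals $\xi_j<\delta$, and conditions $q_j\Vdash c_{\xi_j}\in\dot L$, for $j<\omega_1$.

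By the $\Delta$-system lemma, we may assume $q_j=(U,a\cup b_j)$, where the $b_j$ are pairwise disjoint, have the same size $k\ge0$, and are disjoint from $a\cup\omega$. Let $\bar z^j\in C^k$ enumerate the entries indexed by $b_j$, in order. After a further refinement, all $\bar z^j$ lie in one clopen box $W_1\times\dots\times W_k\subseteq U^k$, where the sets $\theta[W_l]$ are pairwise disjoint and miss $\{\theta(z_i):i\in a\}$. Put
$$F=\overline{\{(\bar z^j,c_{\xi_j}):j<\omega_1\}}\subseteq C^k\times C .$$

*Claim.* $F$ meets $D^k\times\mathrm{Fin}$.

*Proof of the claim.* The set $F$ is coded in some $V[G_\gamma]$ with $\gamma_\omega\le\gamma<\delta$. For all but countably many $j$, we have $\gamma_i\ge\gamma$ for every $i\in b_j$. Consider only these $j$.

Suppose a point of $F$ has a coordinate $z_i$ with $\gamma_i\ge\gamma$, and all its other coordinates lie in $V[G_{\gamma_i}]$. By applying $(\dagger)$ to a section of $F$, we can replace $z_i$ by a member of $D$ and remain in $F$.

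First suppose $\xi_j<\gamma$ for all the $j$ under consideration. Replace the entries of $\bar z^j$ in decreasing order of index. This gives $(\bar d^j,c_{\xi_j})\in F$ with $\bar d^j\in D^k$. One value $\bar d$ occurs uncountably often. The section of $F$ at $\bar d$ is compact and contains uncountably many $c_\xi$. By the induction hypothesis, it meets $\mathrm{Fin}$.

Otherwise fix $j$ with $\xi=\xi_j\ge\gamma$, and start from $(\bar z^j,c_\xi)$. In decreasing order of index, replace all entries $z_i$ with $\gamma_i>\xi$ by members of $D$. There are two possibilities.

- No unreplaced entry remains. Then the corresponding section of $F$ is coded in $V[G_\gamma]$ and contains the Cohen real $c_\xi$. It has nonempty interior, so it meets $\mathrm{Fin}$.
- Some entry remains. Let $z_i$ be the one of largest index, so that $\gamma_i\le\xi$. Apply $(\dagger)_{\gamma_i,\delta}$ to a two-dimensional section of $F$ to replace the pair $(z_i,c_\xi)$ by a member of $D\times\mathrm{Fin}$. Then replace the remaining entries in decreasing order.

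This proves the claim.

Take $(\bar d,e)\in F\cap(D^k\times\mathrm{Fin})$, and let $b\subseteq\omega$ contain one index for each entry of $\bar d$. Since $\bar d$ lies in the chosen box, $(U,a\cup b)$ is a condition. Extend it to $(U',a')$ forcing $[e\restriction m]\cap\dot L=\emptyset$ for some $m$.

The set $(U')^k\times[e\restriction m]$ is a neighbourhood of $(\bar d,e)$, so it contains some $(\bar z^j,c_{\xi_j})$. All indices in $b_j$ are infinite, so $(U',a'\cup b_j)$ is a condition. It extends both $(U',a')$ and $q_j$, and thus forces $c_{\xi_j}$ to lie both outside and inside $\dot L$. This contradiction completes the induction.

**Conclusion.** The final model has a $K$-Lusin set of size $\mathfrak c=\omega_2$, so $C_9$ holds. Any real function on a set of $\omega_2$ reals has a restriction of size $\omega_2$ with bounded domain and range. By $\mathsf U(\omega_2,\omega_1)$, it is uniformly continuous on an uncountable set, so $C_8$ fails. The assertion about perfect set properties follows from Lemma 2(b). ∎

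## References

[ARS] U. Abraham, M. Rubin and S. Shelah, *On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types*, Ann. Pure Appl. Logic 29 (1985).

[vE] F. van Engelen, *Cofinal families of compacta in separable metric spaces*, Proc. Amer. Math. Soc. 104 (1988).

[Me] A. Medini, *Distinguishing perfect set properties in separable metrizable spaces*, J. Symb. Log. 81 (2016); arXiv:1405.0191.

[Mi] A. W. Miller, *On $\lambda'$-sets*, arXiv:math/0212336.

[PZ1] R. Pol and P. Zakrzewski, *On two consequences of CH established by Sierpiński*, Arch. Math. Logic 63 (2024).

[PZ2] R. Pol and P. Zakrzewski, *On two consequences of CH established by Sierpiński. II*, arXiv:2403.03110.

[Sh] S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, Oxford University Press, 1994.
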